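\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Holographic Banners from the Boundary Green's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holographic banner of Blacker and Hartnoll maps sources on the boundaries of an eternal AdS black hole to the state near its singularity. For a scalar field it depends on four functions, three of which are defined by solving the wave equation behind the horizon. We show that for planar AdS-Schwarzschild black holes in four or more dimensions these three are given explicitly by the fourth, the retarded Green's function of the boundary theory. The squared momentum that reaches the singularity is a matrix element of a finite product of $2\times2$ matrices, built from this Green's function at temperatures rotated by roots of unity. One dispersion integral supplies the rest. The formulae are exact in frequency, wavevector and mass. They imply a functional equation for the Green's function, and they give the interior quantum state of the sourced thermofield double with no adjustable width. For linearised four dimensional gravity we obtain, from the stress tensor correlator, the local Kasner exponents and the BKL wall produced by an arbitrary boundary metric.
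\end{abstract}

\tableofcontents

\section{Introduction}

A source applied to the boundary of an AdS black hole has two effects. It produces a response in the boundary theory, measured by the retarded Green's function, and it sends a wave through the horizon that changes the singularity. The first effect is a standard observable of the dual field theory. The second lies outside the causal past of the boundary, and one would like to compute it from the first.

Much is known about how the \emph{background} singularity shows up in thermal correlators. It controls their behaviour at complex times and large frequencies \cite{FHKS,FL,CLPV,ACCM}, and its Kasner exponents can be extracted from these asymptotic regimes \cite{HZ,CV,LR}. The exactly solvable point of vanishing frequency and momentum has also been studied \cite{Singhi}. Our question is about the \emph{state} that a given source creates at the singularity, and it needs an answer at every frequency.

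Blacker and Hartnoll organised this question around the holographic banner \cite{BH}, the on-shell action as a function of data on the left and right boundaries and on future and past interior slices (see also \cite{SvR}). For a scalar field they expressed the banner through the boundary Green's function $G$, an interior Green's function $G^{\rm int}$, a phase $\Theta$ and a ratio $X$, tied together by a single flux relation. The last three quantities require the bulk modes behind the horizon, and were evaluated only for the BTZ black hole at zero wavevector. The interior state was then built from a wavepacket of freely chosen width. For dynamical gravity the map from boundary to singularity was described in principle, but not computed.

In this paper we show that $G$ determines the whole banner explicitly. Near the singularity of a $d+2$ dimensional planar black hole each mode grows as $p\,\tau$ in an interior time $\tau$. The momentum $p$ is linear in the right and left sources,
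\be\label{eq:pcl}
p_{\rm cl}=\cP(\omega,k)\,J_R+\cP(-\omega,k)\,J_L\,.
\ee
Our central result, obtained in \S\ref{sec:mono} and \S\ref{sec:mom}, is
\be\label{eq:main}
\boxed{\;\cP^2=\frac{1}{2\pi i}\begin{pmatrix}-G&1\end{pmatrix}D_dH_d\cdots D_1H_1\,D_0\begin{pmatrix}1\\G\end{pmatrix}.\;}
\ee
The matrices $D_j$, given in \eqref{eq:D}, are fixed by the dimension of the dual operator and its conformal anomaly. The matrices $H_j$, given in \eqref{eq:H}, are rational in $G(\pm\zeta^j\omega,\zeta^jk)$ with $\zeta=e^{2\pi i/(d+1)}$. By scale invariance these are the Green's functions at the complex temperatures $\zeta^{-j}T$, all of which have the same energy density. The argument also shows that $G$ obeys the functional equation \eqref{eq:trace}. One real function in the banner is not captured by \eqref{eq:main}, and in \S\ref{sec:disp} we obtain it from a dispersion relation in $k^2$.

In \S\ref{sec:state} we use these formulae to write the interior wavefunction of the thermofield double itself, with arbitrary sources and on any slice of constant radius. Its variance at the singularity is read off from the same product of matrices, in \eqref{eq:var}. In \S\ref{sec:grav} we let the metric fluctuate. For both graviton polarisations in four dimensions we find the linearised map from the boundary metric to the Kasner exponents and the curvature wall that start off BKL dynamics. These are \eqref{eq:shear} and \eqref{eq:sound}. We do not solve the subsequent nonlinear evolution.

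The method combines two existing ideas. Black hole wave equations have long been studied through their monodromy \cite{MN,CLMR,DGILZ}. Closest to our work, Jia and Rangamani relate the spectral function and the phase of $G$ exactly to the monodromy around the boundary and the physical horizon \cite{JR1,JR2}. Our \eqref{eq:H} is a relation of that kind. Rotating a coordinate together with a spectral parameter, to obtain functional equations, is familiar from anharmonic oscillators and the ODE/IM correspondence \cite{Sibuya,DT}. Here the rotation turns each complex horizon into the physical one, so that a full loop around the singularity can be evaluated with boundary data. To our knowledge the resulting formulae for the interior are new.

\section{Scalar modes and the holographic banner}

We set the AdS radius and the horizon radius to one and write $n\equiv d+1$. The background is
\be
ds^2=\frac{1}{z^2}\left(-f\,dt^2+\frac{dz^2}{f}+dx_d^2\right),\qquad f=1-z^n\,,\qquad T=\frac{n}{4\pi}\,,
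\ee
with $d\geq2$ unless stated otherwise. The field is a complex scalar with Lagrangian $-|\nabla\Phi|^2-m^2|\Phi|^2$, where $m^2=\Delta(\Delta-n)$ and $\Delta>n/2$. A mode $e^{-i\omega t+ik\cdot x}\phi(z)$ obeys
\be\label{eq:eom}
z^d\left(\frac{f}{z^d}\phi'\right)'+\left(\frac{\omega^2}{f}-k^2-\frac{m^2}{z^2}\right)\phi=0\,.
\ee
For any two solutions the Wronskian $W(\phi,\chi)\equiv z^{-d}f\,(\phi\chi'-\phi'\chi)$ is constant.

\subsection{Solutions near the boundary, horizon and singularity}

The singular points of \eqref{eq:eom} are the boundary $z=0$, the $n$ roots of $f$ and the singularity $z=\infty$. All are regular. At the boundary we use the basis
\be
\phi_O=\frac{z^\Delta}{2\Delta-n}(1+\cdots)\,,\qquad \phi_J=z^{n-\Delta}(1+\cdots)+\cA\,\phi_O\log z\,,
\ee
where the dots are power series and $W(\phi_J,\phi_O)=1$. The anomaly $\cA$ is a polynomial in $\omega^2$ and $k^2$ that vanishes unless $2\Delta-n$ is an integer. In the integer case we fix $\phi_J$ by requiring that its first term contain no $z^\Delta$. A solution $J\phi_J+O\phi_O$ has source $J$ and response $O$.

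The infalling and outgoing solutions with unit source are
\be\label{eq:pm}
\phi_\pm=\phi_J+G_\pm\,\phi_O\approx c_\pm\,(1-z)^{\mp i\omega/n}\quad\text{as}\quad z\to1^-\,.
\ee
Here $G_\pm=G(\pm\omega,k)$, and $G=G_+$ is the retarded Green's function \cite{SS}. The boundary basis is entire in $\omega$ and $k^2$. So is the infalling Frobenius series at the horizon, once divided by $\Gamma(1-2i\omega/n)$. Hence $G$ is meromorphic in $\omega$ and $k^2$, and its values at complex arguments are the unique continuation of its values at real ones. For real arguments we write
\be
\rho\equiv\im G\,,\qquad \theta\equiv\frac{\omega}{2T}=\frac{2\pi\omega}{n}\,,\qquad C\equiv\frac{\rho}{\sinh\theta}\,,
\ee
so that $C$ is the two-sided Wightman function.

At the singularity both indicial exponents vanish, and we use the basis
\be\label{eq:uv}
u=1+O(1/z)\,,\qquad v=u\log z+O(1/z)\,,\qquad W(v,u)=1\,.
\ee
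Both $u$ and $v-u\log z$ are power series in $1/z$. They are generated by a local recursion and converge for all $|z|>1$. The global information in an interior solution $\phi=p\,v+q\,u$ is therefore the pair $p,q$. With $\tau\equiv\log z$ we have $\phi\approx p\,\tau+q$ at large $\tau$.

Let $\xi_\pm$ be the interior solutions that behave as $c_\pm(z-1)^{\mp i\omega/n}$ at the horizon. Then $\phi_+$ and $\xi_+$ join smoothly in infalling coordinates. For real $\omega\neq0$ and real $k^2$ the flux $W(\bar\phi,\phi)/2i$ of each of them is $\omega|c_+|^2\neq0$. A multiple of $u$ carries no flux, so we may write
\be\label{eq:Pmu}
\xi_+=\cP\,(v+\mu\,u)\,,\qquad \xi_-=\bar\xi_+\,,\qquad \cP\neq0\,.
\ee
Equating the flux at the boundary and at the singularity gives
\be\label{eq:flux}
\rho=|\cP|^2\,\im\mu\,.
\ee
This is the flux relation of \cite{BH}. It leaves $|\cP|$, $\arg\cP$ and $\re\mu$ undetermined.

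\subsection{The on-shell action}

We now recall the banner of \cite{BH} in these variables, using Schwarzschild time in all four regions. Matching across the horizons gives the general solution
\be\label{eq:match}
R:\ a_1\phi_++a_2\phi_-\,,\quad L:\ a_3\phi_++a_4\phi_-\,,\quad F:\ a_1\xi_++a_4\xi_-\,,\quad P:\ a_3\xi_++a_2\xi_-\,.
\ee
Place the future and past slices at $z=e^\tau$, where the field takes values $\phi_F$ and $\phi_P$. Define $\pi[\phi]\equiv-z^{-d}f\phi'$, and on the slice set $Y\equiv\xi_+$ and $\Pi\equiv\pi[\xi_+]/\xi_+$. Up to contact terms, each AdS boundary contributes $\bar JO$ to the action of a mode and each slice contributes $\bar\phi\,\pi[\phi]$. Eliminating the $a_i$ in favour of the four boundary values, and using $\im\Pi=-\rho/|Y|^2$, gives
\begin{align}
s={}&\left(|J_R|^2+|J_L|^2\right)\left(\re G-\rho\,\frac{\re Y^2}{\im Y^2}\right)+\left(|\phi_F|^2+|\phi_P|^2\right)\left(\re\Pi-\frac{\rho}{|Y|^2}\frac{\re Y^2}{\im Y^2}\right)\nonumber\\
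&-\frac{2\rho}{\im Y^2}\,\re\Big[|Y|^2\bar J_RJ_L+\bar\phi_F\phi_P-\bar J_R\left(Y\phi_F+\bar Y\phi_P\right)-\bar J_L\left(\bar Y\phi_F+Y\phi_P\right)\Big]\,.\label{eq:banner}
\end{align}
Dropping powers of $e^{-\tau}$, the interior quantities of \cite{BH} are
\be\label{eq:dict}
\frac{e^{-i\Theta}}{X}=Y=\cP\,(\tau+\mu)\,,\qquad G^{\rm int}=\bar\Pi=\frac{1}{\tau+\bar\mu}\,.
\ee
If the field vanishes in the past interior then $a_2=a_3=0$, and the future field is
\be\label{eq:cl}
\phi_{\rm cl}=J_R\,\xi_++J_L\,\xi_-\,,
\ee
whose momentum is \eqref{eq:pcl}. Our task is to express $\cP$ and $\mu$ through $G$.

\section{The banner from boundary data}

\subsection{A loop around the singularity}\label{sec:mono}

The momentum $p$ multiplies a logarithm, so it can be measured by going around $z=\infty$:
\be\label{eq:loop}
\phi(e^{2\pi i}z)=\phi(z)+2\pi i\,p\,u(z)\,,\qquad |z|>1\,.
\ee
We will compute the same loop in a second way, as $n$ steps that each pass one root of $f$. The solution $J\phi_J+O\phi_O$ is represented by the column $(J,O)^T$, on which the Wronskian is the determinant, $W=JO'-OJ'$.

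Consider first a counterclockwise circuit of the physical horizon $z=1$. From \eqref{eq:pm}, it multiplies $\phi_\pm$ by $e^{\pm\theta}$. The matrix with eigenvectors $(1,G_\pm)^T$ and these eigenvalues is
\be\label{eq:H}
H(\omega,k)=\cosh\theta\,\mathbf 1+\frac{\sinh\theta}{G_+-G_-}\begin{pmatrix}-G_+-G_-&2\\-2\,G_+G_-&G_++G_-\end{pmatrix}.
\ee
This holds at generic complex $\omega$ and $k$. Since $H$ is a monodromy matrix in an entire basis, it is entire, and every apparent singularity of \eqref{eq:H} is removable. For the entry $H_{12}=1/(iC)$ this is the known absence of zeros in $C$ \cite{DIKZ}.

The other roots are reached by a symmetry. Let $\zeta=e^{2\pi i/n}$, so that $f(\zeta z)=f(z)$. If $\phi(z)$ solves \eqref{eq:eom} with parameters $(\omega,k)$, then $\phi(\zeta z)$ solves it with parameters $(\zeta\omega,\zeta k)$. Reading off the coefficients of $z^{n-\Delta}$ and $z^\Delta$ in $\phi(\zeta z)$, we see that this rotation acts on columns as
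\be\label{eq:D}
D(\omega,k)=\begin{pmatrix}\eta^{-1}&0\\ \frac{2\pi i}{n}\,\eta\,\cA(\omega,k)&\eta\end{pmatrix},\qquad \eta\equiv e^{2\pi i\Delta/n}\,.
\ee

Now take a solution $\phi$ on the universal cover of $|z|>1$. Assign it a column $\mathbf c$ by continuing it to the boundary through the wedge $-2\pi/n<\arg z<0$, which contains no singular point. Continuing through the next wedge, $0<\arg z<2\pi/n$, gives $H\mathbf c$ instead. This is because going out through the first wedge and back through the second is a counterclockwise circuit of $z=1$. But $\zeta z$ lies in the second wedge exactly when $z$ lies in the first. The column assigned to $\phi(\zeta z)$ is therefore $DH\mathbf c$.

We repeat this step $n$ times, with the parameters rotating each time. Let a subscript $j$ denote evaluation at $(\zeta^j\omega,\zeta^jk)$. The column assigned to $\phi(e^{2\pi i}z)$ is then $M\mathbf c$, where
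\be\label{eq:M}
M\equiv D_{d}H_{d}\cdots D_1H_1\,D_0H_0\,.
\ee
Take the Wronskian of $\phi$ with both sides of \eqref{eq:loop}. Since $W(\phi,u)=p$, we obtain for every solution
\be\label{eq:p2}
p^2=\frac{1}{2\pi i}\begin{pmatrix}-O&J\end{pmatrix}M\begin{pmatrix}J\\O\end{pmatrix}.
\ee
Furthermore \eqref{eq:loop} says that $M$ is unipotent, and hence
\be\label{eq:trace}
\tr\left(D_{d}H_{d}\cdots D_0H_0\right)=2\,.
\ee
This is a closed functional equation for the boundary Green's function, valid at all $\omega$ and $k$. It expresses the logarithmic behaviour of the field at the singularity in purely boundary terms.

\subsection{The interior momentum}\label{sec:mom}

Apply \eqref{eq:p2} to the infalling solution, whose column is $(1,G)^T$. The first wedge passes below the horizon, where $1-z$ becomes $e^{i\pi}(z-1)$. Along this path
\be\label{eq:below}
\phi_\pm\ \longrightarrow\ e^{\pm\theta/2}\,\xi_\pm\,,
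\ee
so the left side of \eqref{eq:p2} is $e^\theta\cP^2$. On the right side $H_0$ acts on its eigenvector and also gives $e^\theta$. Cancelling this factor establishes \eqref{eq:main}.

Taking the square root introduces no ambiguity. By \eqref{eq:Pmu}, $\cP$ is continuous and nonzero on the connected set $\omega>0$, $k^2\in\mathbb R$, $\Delta>n/2$, so only one overall sign is needed. It is fixed by \eqref{eq:static} below, which gives $\cP(0,0)>0$ for $\Delta<n$. Negative frequencies follow by complex conjugation.

The product can be shortened whenever $\ell<n$ steps already return $\omega^2$ and $k^2$ to their original values. In that case \eqref{eq:uv} gives $\phi(\zeta^\ell z)=\phi+(2\pi i\ell/n)\,p\,u$. All of the formulae above then hold with $\ell$ steps in place of $n$, and with $2\pi i\ell/n$ in place of the denominator $2\pi i$. For even $n$ we can always take $\ell=n/2$. The five dimensional black hole, with $\cA=0$, thus has
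\be
\cP^2=\frac{1}{i\pi\,(\widetilde G_+-\widetilde G_-)}\sum_\pm\pm\,e^{\pm i\theta}\left(\eta\,\widetilde G_\pm-\eta^{-1}G\right)\left(\eta\,G-\eta^{-1}\widetilde G_\mp\right),
\ee
where $\widetilde G_\pm=G(\pm i\omega,ik)$. A single step is enough at $\omega=k=0$. It is also enough at any frequency for the BTZ black hole with $k=0$, where $n=2$ and \eqref{eq:uv} still holds. In these cases, again with $\cA=0$,
\be\label{eq:one}
\cP^2=\frac{n}{\pi}\sin\frac{2\pi\Delta}{n}\;G\,.
\ee
The BTZ map found in \cite{BH} is therefore the square root of the retarded Green's function, up to a constant. Appendix \ref{app:checks} confirms this directly. It also tests \eqref{eq:main} and \eqref{eq:trace} in a case where no shortening occurs.

\subsection{The interior Green's function}\label{sec:disp}

Equations \eqref{eq:main} and \eqref{eq:flux} determine $\im\mu$. The loop \eqref{eq:loop} is blind to $\re\mu$, which we now obtain from analyticity in $\lambda\equiv k^2$ at fixed $\omega>0$.

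Let $\phi=p\,v+q\,u$ be the interior solution that behaves as $(z-1)^{-i\omega/n}$. Then $p$ and $q$ are entire in $\lambda$, and $\mu=q/p$. For complex $\lambda$ the flux $j=\im(\bar\phi\,z^{-d}f\phi')$ obeys $j'=\im\lambda\;z^{-d}|\phi|^2$, by \eqref{eq:eom}. Integrating from the horizon to the singularity gives
\be\label{eq:herg}
\im(\bar p\,q)=\omega+\im\lambda\int_1^\infty\frac{dz}{z^d}\,|\phi|^2\,.
\ee
The integral converges because $d\geq2$. For $\im\lambda\geq0$ the right side is positive. It follows that $p\neq0$, so that $\mu$ is analytic in the closed upper half plane, and that $\im\mu>0$ there. In Appendix \ref{app:weyl} we show that as $\Lambda\to+\infty$
\be\label{eq:asym}
\mu\big|_{\lambda=i\Lambda}=\frac{2}{d-1}\left(\log\frac{d-1}{\sqrt\Lambda}-\gamma_E+\frac{i\pi}{4}\right)+o(1)\,,
\ee
with $\gamma_E$ Euler's constant.

We can now use the Herglotz representation \cite{Teschl}. Suppose a function is analytic with positive imaginary part in the upper half plane, continuous up to the real axis, and $o(|\lambda|)$ along the imaginary axis. Then it obeys the convergent dispersion relation
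\be
\mu(\lambda_1)-\mu(\lambda_2)=\int_{-\infty}^\infty\frac{d\lambda}{\pi}\,\im\mu(\lambda)\left(\frac{1}{\lambda-\lambda_1}-\frac{1}{\lambda-\lambda_2}\right).
\ee
Set $\lambda_1=k^2+i0$ and $\lambda_2=i\Lambda$, take the real part, and use \eqref{eq:flux} and \eqref{eq:asym}. The result is
\be\label{eq:disp}
\re\mu=\lim_{\Lambda\to\infty}\left[\frac{2}{d-1}\left(\log\frac{d-1}{\sqrt\Lambda}-\gamma_E\right)+{\rm PV}\!\int_{-\infty}^\infty\frac{d\lambda}{\pi}\,\frac{\rho}{|\cP|^2}\left(\frac{1}{\lambda-k^2}-\frac{\lambda}{\lambda^2+\Lambda^2}\right)\right],
\ee
where $\rho$ and $\cP$ in the integrand are evaluated at squared wavevector $\lambda$.

This completes the reduction. Inserting \eqref{eq:main}, \eqref{eq:flux} and \eqref{eq:disp} into \eqref{eq:dict} expresses $G^{\rm int}$, $\Theta$ and $X$ through $G$ alone. Keeping the local series \eqref{eq:uv} gives the banner \eqref{eq:banner} at any $\tau>0$, without a near-singularity approximation.

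\section{The near-singularity state}\label{sec:state}

We turn to the quantum state, taking the initial state to be the thermofield double. It is specified by the boundary correlators
\be\label{eq:tfd}
\tfrac12\langle\{O_R,O_R^\dagger\}\rangle=\tfrac12\langle\{O_L,O_L^\dagger\}\rangle=C\cosh\theta\,,\qquad \langle O_RO_L^\dagger\rangle=C\,.
\ee
We work one mode at a time and omit the delta functions in $\omega$ and $k$.

Without sources the field in each exterior is $O\phi_O$, with $\phi_O=(\phi_+-\phi_-)/2i\rho$. The matching \eqref{eq:match} then gives the usual two-sided form of the future interior operator, cf.~\cite{PR},
\be\label{eq:op}
\hat\phi=\frac{O_R\,\xi_+-O_L\,\xi_-}{2i\rho}\,,\qquad \hat p=\frac{\cP\,O_R-\bar\cP\,O_L}{2i\rho}\,.
\ee
Let $\varphi$ be the continuation of $\phi_O$ below the horizon. From \eqref{eq:below},
\be\label{eq:varphi}
\varphi=\frac{e^{\theta/2}\xi_+-e^{-\theta/2}\xi_-}{2i\rho}\,,\qquad W(\bar\varphi,\varphi)=\frac{i}{C}\,.
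\ee
Inserting \eqref{eq:op} into \eqref{eq:tfd} gives $C\re[\varphi(z_1)\bar\varphi(z_2)]$ for the symmetrised interior correlator. The canonical commutator is $2iC\im[\varphi(z_1)\bar\varphi(z_2)]$, as its normalisation is fixed by the Wronskian in \eqref{eq:varphi}. Thus
\be\label{eq:wight}
\langle\hat\phi(z_1)\hat\phi^\dagger(z_2)\rangle=\langle\hat\phi^\dagger(z_1)\hat\phi(z_2)\rangle=C\,\varphi(z_1)\,\bar\varphi(z_2)\,.
\ee
That the Hartle-Hawking correlator is obtained by such a continuation is known \cite{FL,Virrueta}. What we can add is the evaluation of $\varphi$ from boundary data.

Equation \eqref{eq:wight} shows that $\bar\varphi\,\pi[\hat\phi]-\pi[\bar\varphi]\,\hat\phi$ annihilates the state, as does the same combination with $\hat\phi^\dagger$. On a wavefunction $\pi[\hat\phi]$ acts as $-i\partial/\partial\bar\phi$, so these conditions fix a Gaussian. Because the field equation is linear, sources just add the classical solution \eqref{eq:cl} to $\hat\phi$. Up to a $\phi$-independent factor, the wavefunction on any slice $z>1$ is therefore exactly
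\be\label{eq:Psi}
\Psi[\phi]=\exp\left\{i\,\frac{\pi[\bar\varphi]}{\bar\varphi}\,|\phi-\phi_{\rm cl}|^2+2i\re\left(\bar\phi\,\pi[\phi_{\rm cl}]\right)\right\}.
\ee
Both $\varphi$ and $\phi_{\rm cl}$ are built from $\xi_\pm$, and hence from the $\cP$ and $\mu$ found above. There is no free width.

The distribution of the momentum at the singularity does not need the dispersion integral. It is Gaussian, with mean \eqref{eq:pcl}. By \eqref{eq:wight} its variance is $C|p|^2$, with $p$ the momentum of $\varphi$. The column of $\varphi$ is $(0,1)^T$, so \eqref{eq:p2} gives
\be\label{eq:var}
{\rm Prob}(p)\propto e^{-|p-p_{\rm cl}|^2/\Sigma}\,,\qquad \Sigma=\frac{C\,|M_{12}|}{2\pi}\,.
\ee
The variance of the field itself grows as $\Sigma\,\tau^2$.

In the one-step cases of \S\ref{sec:mom} we have $|M_{12}|=n\,|H_{12}|=n/C$. The Green's function then cancels and
\be
\Sigma=\frac{n}{2\pi}=2T\,.
\ee
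The long wavelength noise at the singularity is thus independent of the mass of the field, in every dimension. For the BTZ black hole with $k=0$ it is also independent of frequency.

\section{Gravitons and BKL data}\label{sec:grav}

We now consider Einstein gravity with $d=2$, linearised about the black hole, with an arbitrary perturbation $h_{\mu\nu}$ of the flat boundary metric. We use radial gauge, $\delta g_{z\mu}=\delta g_{zz}=0$, separately inside and outside the horizon, and write $\delta g_{\mu\nu}=\gamma_{\mu\nu}/z^2$. In the interior this gauge is synchronous.

Two pieces of local data govern the onset of BKL dynamics \cite{BKL,DHN}. The first is a traceless tensor $\sigma_{ij}$ in the $xy$ plane, defined by $\gamma_{ij}\approx\sigma_{ij}\log z$. The proper time to the singularity is proportional to $z^{-3/2}$. If $\sigma_{ij}$ has eigenvalues $\pm\sigma$ at some point of the slice, the two transverse Kasner exponents there are thus $(2\mp\sigma)/3$. The second datum concerns the expanding direction, whose metric is $z\,(dt+A_idx^i)^2$. Its twist
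\be
\cT\equiv\partial_xA_y-\partial_yA_x
\ee
is the coefficient of the gravitational wall. We will obtain $\sigma_{ij}$ and $\cT$ for each Fourier mode, taking $k$ along $x$ and the source on the right boundary. A left source contributes in the same way, with $\omega\to-\omega$ in the functions $\cG$ and $\cB$ defined below.

\subsection{The shear channel and the wall}

The components $a_t=\gamma_{ty}$ and $a_x=\gamma_{xy}$ form a Kaluza-Klein gauge field. It obeys $\partial_a(z^{-2}F^{ab})=0$, with indices raised using $-f\,dt^2+dz^2/f+dx^2$. This equation is solved by a potential $\psi$,
\be\label{eq:dual}
\partial_ta_x-\partial_xa_t=-z^2f\,(\psi/z)'\,,\qquad a_x'=-\frac{z}{f}\,\partial_t\psi\,,\qquad a_t'=-z\,\partial_x\psi\,,
\ee
and the Bianchi identity becomes the Regge-Wheeler equation
\be\label{eq:RW}
(f\psi')'+\left(\frac{\omega^2}{f}-k^2+3z\right)\psi=0\,.
\ee
Near the boundary $\psi=\psi_0+\psi_1z+\cdots$. From \eqref{eq:dual} the source is $\psi_0=-i(\omega h_{xy}+kh_{ty})$, and the $z^3$ term in $a_x$ is $i\omega\psi_1/3$. Let $\cG\equiv\psi_1/\psi_0$ for the infalling solution. Up to a contact term, the retarded correlator of $T_{xy}$ is then $\omega^2\cG/16\pi G_N$.

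Equation \eqref{eq:RW} has the same horizon exponents and the same rotation symmetry as \eqref{eq:eom}. Its Wronskian $f(\psi\chi'-\psi'\chi)$ is again the determinant on columns $(\psi_0,\psi_1)^T$. The argument of \S\ref{sec:mono} therefore applies, with $H$ built from $\cG$ and with $D={\rm diag}(1,\zeta)$. Only the expansion at the singularity changes. Solving \eqref{eq:RW} order by order gives
\be\label{eq:uvgrav}
u=\frac{1}{z^3}+\cdots\,,\qquad v=z+\frac{k^2}{3}+\frac{k^4}{12z}+\frac{k^6}{36z^2}+\frac{\Omega^2}{4}\,u\log z+\cdots\,,\qquad \Omega^2\equiv\omega^2+\frac{k^8}{36}\,,
\ee
and the Wronskian of $v$ with $u$ is $4$. A loop around infinity shifts a solution $\psi\approx b\,z$ by $2\pi i\,(\Omega^2/4)\,b\,u$. Thus $p^2$ in \eqref{eq:p2} is replaced by $\Omega^2b^2$. Writing $b=\cB\,\psi_0$ for the infalling solution,
\be\label{eq:B}
\cB^2=\frac{1}{2\pi i\,\Omega^2}\begin{pmatrix}-\cG&1\end{pmatrix}DH_2\,DH_1\,D\begin{pmatrix}1\\\cG\end{pmatrix}.
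\ee
As before, the flux prevents $\cB$ from vanishing at real $\omega\neq0$, and so one limit fixes the sign. At small $\omega$ and $k$ the ratio $\psi/z$ is constant to leading order, so that $\cB\approx\cG\approx1/(\frac13k^2-i\omega)$.

Integrating \eqref{eq:dual} at large $z$ gives $a_x\approx\partial_tb\,\log z$ and $A_y=a_t/z^3\to-\frac13\partial_xb$. Therefore
\be\label{eq:shear}
\sigma_{xy}=-\omega\,\cB\,(\omega h_{xy}+kh_{ty})\,,\qquad \cT=-\frac{ik^2}{3}\,\cB\,(\omega h_{xy}+kh_{ty})\,.
\ee

The steps of \S\ref{sec:state} also carry over, with $\psi_1$ in the role of $O$. Since $T_{xy}=i\omega\psi_1/16\pi G_N$, the correlators \eqref{eq:tfd} hold with $C=16\pi G_N\im\cG/\sinh\theta$. The quantum variance of the wall coefficient in the thermofield double is then
\be\label{eq:varT}
\big\langle|\cT-\cT_{\rm cl}|^2\big\rangle=\frac{8G_Nk^4}{9\,\Omega^2}\,\frac{\im\cG}{\sinh\theta}\,|M_{12}|\,.
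\ee

\subsection{The sound channel}

The remaining perturbations have no twist, by parity, but they contribute to $\sigma_{xx}=-\sigma_{yy}$. Let $K=\frac12(\gamma_{xx}+\gamma_{yy})$. The $tt$ Einstein equation says that the scalar curvature of a surface of constant $t$ is unperturbed, which gives
\be\label{eq:tt}
2fK''+\left(f'-\frac{4f}{z}\right)K'=k^2\gamma_{yy}\,.
\ee
We use the following standard result \cite{Moncrief,KI}. The gauge invariant Zerilli-Moncrief function, which in radial gauge is
\be\label{eq:Z}
\cZ=\frac{\gamma_{yy}}{z}+\frac{2fK'}{z^2(k^2+3z)}\,,
\ee
obeys $f(f\cZ')'+(\omega^2-V_+)\cZ=0$, where
\be
V_\pm=w^2\mp fw'-\frac{k^8}{36}\,,\qquad w=\frac{k^4}{6}+\frac{3f}{k^2+3z}\,.
\ee
The partner $V_-=f(k^2-3z)$ is the potential of \eqref{eq:RW}. Hence, as found by Chandrasekhar \cite{Chandra}, the solutions are
\be\label{eq:darboux}
\cZ=w\,\psi-f\psi'\,,
\ee
with $\psi$ solving \eqref{eq:RW}. This map preserves smoothness in infalling coordinates. Its consequences for boundary correlators are studied in \cite{GV}. We need to translate it at both ends of the spacetime.

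At the boundary, $\gamma_{yy}=h_{yy}-S_{yy}z^2+\cdots$, with $S_{\mu\nu}$ the Schouten tensor of the boundary metric \cite{dHSS}. At linear order $S_{yy}=h_{\rm s}/4$, where
\be
h_{\rm s}\equiv\omega^2(h_{xx}-h_{yy})+2\omega k\,h_{tx}+k^2(h_{tt}+h_{yy})\,.
\ee
Equation \eqref{eq:tt} then fixes the $z^2$ and $z^4$ coefficients of $K$ to be $-k^2h_{yy}/4$ and $-k^2h_{\rm s}/32$. By \eqref{eq:Z}, the function $(k^2+3z)\cZ$ is regular and its term linear in $z$ has coefficient $-k^2h_{\rm s}/2$. Computing the same coefficient from \eqref{eq:darboux} and \eqref{eq:RW} gives
\be\label{eq:src}
\left(2\omega^2-k^2\right)\psi_0+\frac{k^4}{3}\,\psi_1=-h_{\rm s}\,.
\ee

At the singularity the Zerilli equation has solutions $1/z$ and $(\log z)/z$. Inserting the logarithmic term of \eqref{eq:uvgrav} into \eqref{eq:darboux} gives $z\cZ=-\Omega^2b\,\log z+O(1)$. Eliminating $\gamma_{yy}$ between \eqref{eq:tt} and \eqref{eq:Z} leaves
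\be
2fK''+\left(f'-\frac{4f}{z}+\frac{2k^2f}{z(k^2+3z)}\right)K'=k^2z\,\cZ\,.
\ee
The homogeneous solution $K'\propto z(k^2+3z)/\sqrt{-f}$ is the residual gauge transformation $\delta z\propto z\sqrt{-f}$. It displaces the singularity in proper time, and we set it to zero. The remaining solution has $K'=O(z^{-2}\log z)$. Thus $K$ tends to a constant and $\gamma_{yy}-z\cZ\to0$, so that $\sigma_{xx}=-\sigma_{yy}=\Omega^2b$. With \eqref{eq:src} this becomes
\be\label{eq:sound}
\sigma_{xx}=-\sigma_{yy}=-\frac{\Omega^2\,\cB\;h_{\rm s}}{2\omega^2-k^2+\frac13k^4\,\cG}\,.
\ee
There are two immediate checks. At small $k$ the denominator vanishes at $\omega=\pm k/\sqrt2-ik^2/8\pi T$, the sound pole of a conformal fluid with shear viscosity over entropy density equal to $1/4\pi$. As $k\to0$, \eqref{eq:shear} and \eqref{eq:sound} both give $-\omega^2\cB$ times the traceless part of $h_{ij}$, as rotational symmetry requires.

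The single correlator $\cG$ therefore fixes, through \eqref{eq:B}, \eqref{eq:shear} and \eqref{eq:sound}, the transverse Kasner exponents and the wall at every point of the interior slice. These results are first order in the source. Beyond that order the twist contributes a spatial curvature of order $\cT^2z^5$, to be compared with a squared expansion rate of order $z^3$. In the BKL scenario one thus expects our formulae to describe the Kasner epoch $1\ll z\ll1/|\cT|$, and to supply the initial data for the first bounce.

\section{Discussion}

We have found that the interior functions in the scalar holographic banner are explicit functionals of the boundary Green's function, and that the same is true of the linearised BKL data in four dimensions. The bulk enters the final formulae only through its discrete symmetry and its local behaviour at the singular points. One consequence concerns interior time. Near the singularity, evolution in $\tau$ is generated for each mode by $\hat p^\dagger\hat p$. By \eqref{eq:op} and \eqref{eq:main} this is a two-sided boundary operator whose coefficients are computed from a thermal two-point function. The statement is made for free fields about the thermofield double, and is not a definition of interior time at finite $N$.

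The results have three limitations. They are linear in the perturbation, so we have not improved on the estimate of the nonlinear BKL mixing time in \cite{BH}, although \eqref{eq:varT} computes part of the initial variance on which such an estimate depends. They require $G$ at complex arguments, and this continuation, while unique, need not be stable against errors in the data. Finally, they rely on a symmetry that permutes the horizons. That symmetry should extend to curved horizons if the curvature is rotated along with $k^2$, but we do not know a counterpart for general hairy black holes.

The functional equation \eqref{eq:trace} may be useful in its own right. Appendix \ref{app:checks} shows that it already constrains low orders of the derivative expansion, so the singularity leaves a mark on long wavelength response as well as on high frequency asymptotics. The matrix $M$ can also be formed from any meromorphic thermal Green's function. It would be interesting to know how stringy corrections change its trace.

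\appendix

\section{Large imaginary $k^2$}\label{app:weyl}

Here we prove \eqref{eq:asym}, using a Weyl disc argument of a standard type \cite{Atkinson}. Set $\lambda=i\Lambda$, $\epsilon=\Lambda^{-1/(d-1)}$ and $r=1/(\epsilon z)$. Equation \eqref{eq:eom} becomes
\be\label{eq:scaled}
r\partial_r\Big[\big(1-(\epsilon r)^n\big)\,r\partial_r\phi\Big]+\left[i\,r^{d-1}+m^2(\epsilon r)^n+\frac{\omega^2(\epsilon r)^{2d}}{1-(\epsilon r)^n}\right]\phi=0\,.
\ee
Define $\hat v=v+u\log\epsilon$ and $\hat\mu=\mu-\log\epsilon$. Then $v+\mu u=\hat v+\hat\mu u$ and $\hat v=-u\log r+O(r)$. As $\epsilon\to0$ the coefficients of \eqref{eq:scaled} converge uniformly on any disc $|r|\leq r_0$. The Frobenius series $u$ and $\hat v+u\log r$ therefore converge uniformly to those of
\be\label{eq:bessel}
(r\partial_r)^2\phi+i\,r^{d-1}\phi=0\,.
\ee

Divide \eqref{eq:herg} by $|p|^2$ and drop positive terms. For every $r_0<1/\epsilon$ this gives
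\be\label{eq:disc}
\im\hat\mu\ \geq\ \int_0^{r_0}dr\,r^{d-2}\,|\hat v+\hat\mu u|^2\,.
\ee
The right side is quadratic in $\hat\mu$, with convergent coefficients and a positive limiting coefficient of $|\hat\mu|^2$. Hence $\hat\mu$ stays bounded as $\epsilon\to0$. Any limit point obeys \eqref{eq:disc} for all $r_0$, with $u$ and $\hat v$ now solving \eqref{eq:bessel}. The limiting solution is thus square integrable on the half line with weight $r^{d-2}$.

The solutions of \eqref{eq:bessel} are $I_0(y)$ and $K_0(y)$ with $y=\frac{2}{d-1}e^{-i\pi/4}r^{(d-1)/2}$, and only $K_0$ is square integrable. Using $K_0(y)\approx-\log(y/2)-\gamma_E$ at small $y$, the only possible limit point is
\be
\hat\mu=\frac{2}{d-1}\left(\log(d-1)-\gamma_E+\frac{i\pi}{4}\right).
\ee
This is \eqref{eq:asym}.

\section{Checks against direct solutions}\label{app:checks}

\paragraph{The BTZ black hole.} For $n=2$ and $k=0$ the hypergeometric modes in \cite{BH} give, after using the reflection formula,
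\be
G=\frac{2\sin\pi\Delta}{\pi}\,\Gamma(2-\Delta)^2\,Q^2\,,\qquad \cP=\frac{2\,Q}{\Gamma(\Delta-1)}\,,\qquad Q\equiv\frac{\Gamma\big(\frac12(\Delta-i\omega)\big)}{\Gamma\big(1-\frac12(\Delta+i\omega)\big)}\,.
\ee
Since $\Gamma(\Delta-1)\Gamma(2-\Delta)=-\pi/\sin\pi\Delta$, these obey \eqref{eq:one} at every frequency.

\paragraph{Constant sources in any dimension.} At $\omega=k=0$ the solution regular on the horizon is $z^{na}\,{}_2F_1(a,a;1;1-z^n)$, with $a=1-\Delta/n$. Expanding at the boundary and at the singularity gives
\be\label{eq:static}
G=(2\Delta-n)\,\frac{\Gamma(2a-1)\,\Gamma(1-a)^2}{\Gamma(1-2a)\,\Gamma(a)^2}\,,\qquad \cP=\frac{n\,\Gamma(1-a)}{\Gamma(1-2a)\,\Gamma(a)}\,.
\ee
These also obey \eqref{eq:one}.

\paragraph{Nonzero wavevector in four dimensions.} Take a massless field, $n=\Delta=3$, with $\omega\to0$ and small $\lambda=k^2$. Here $D=\mathbf 1$ and the three $H_j$ are distinct. The function $g=z^{-2}f\phi_+'/\phi_+$ obeys $g'=\lambda/z^2-z^2g^2/f$ with $g(1)=0$, and $G$ is its constant term at $z=0$. Iterating from $g\approx\lambda(1-1/z)$ gives
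\be
\phi_+=1-\lambda\int_0^z\frac{s\,ds}{1+s+s^2}+\cdots\,,\qquad G=\lambda+(I_0-I_1)\lambda^2+\cdots\,,\qquad I_j\equiv\int_0^1\frac{s^j\,ds}{1+s+s^2}\,,
\ee
with $I_0=\pi/3\sqrt3$. Since $\rho\to\omega\,\phi_+(1)^2$, the limit of \eqref{eq:H} is
\be\label{eq:H0}
H=\mathbf 1+\alpha\begin{pmatrix}1\\G\end{pmatrix}\begin{pmatrix}-G&1\end{pmatrix},\qquad \alpha=-\frac{2\pi i}{n\,\phi_+(1)^2}=-\frac{2\pi i}{3}\,(1+2I_1\lambda+\cdots)\,.
\ee
With subscripts denoting $\lambda\to\zeta^{2j}\lambda$, equation \eqref{eq:main} predicts from these exterior data that
\begin{align}
\cP^2&=\frac{-\alpha_1(G_1-G_0)^2-\alpha_2(G_2-G_0)^2+\alpha_1\alpha_2(G_2-G_0)(G_1-G_2)(G_0-G_1)}{2\pi i}\nonumber\\
&=\lambda^2+\left(4I_0-2I_1-\frac{2\pi}{\sqrt3}\right)\lambda^3+\cdots\,.
\end{align}
Integrating \eqref{eq:eom} through the interior gives instead
\be
\cP=-\lambda\int_1^\infty\frac{dz}{z^2}\,\phi_+=-\lambda+(I_0+I_1)\lambda^2+\cdots\,.
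\ee
The two results agree because $2\pi/\sqrt3=6I_0$. Similarly, the first nontrivial order of \eqref{eq:trace} is $\lambda^3$, where it requires $2(I_0-I_1)+2I_1=2\pi/3\sqrt3$. This also holds.

\paragraph{The anomaly in five dimensions.} For $n=\Delta=4$ and $\omega\to0$ one has $\cA=-k^4/4$, and $H$ takes the form \eqref{eq:H0} with $\alpha\approx-i\pi/2$. The two-step version of \eqref{eq:trace} gives $\pi^2(G^2+\cA)=0$ at order $k^4$. Solving \eqref{eq:eom} directly gives $G=k^2/2+\cdots$, in agreement.

\end{document}
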